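\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}

\begin{document}

\title[The residue formula on the Podle\'s sphere]
{A short proof of the residue formula for the fundamental
Hochschild class of the Podle\'s sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kr\"ahmer--Wagner residue formula
for the fundamental Hochschild class of the standard Podle\'s
sphere. One exact operator identity replaces the asymptotic
analysis of the spinor representation.
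\end{abstract}

\maketitle

\section{Introduction}

The coordinate ring $\A$ of the standard Podle\'s sphere
\cite{Po} satisfies a twisted Poincar\'e duality of dimension two
\cite{Kdual}. For a certain automorphism $\sigma$, the Hochschild
homology group $H_2(\A,{}_\sigma\A)$ is therefore one-dimensional.
A generator of its dual space is called the fundamental Hochschild
cohomology class of $\A$; it is defined up to a nonzero scalar.
Kr\"ahmer and Wagner \cite{KW} discovered that a residue built from
the Dirac operator represents this class. We reprove their theorem,
with $\re z>0$ in place of their half-plane $\re z>1$.

\begin{thm}\label{main}
Fix $q\in(0,1)$. Denote by $(\A,\Hi,D,\gamma)$ the equivariant even
spectral triple of D\k{a}browski and Sitarz \cite{DS}, and by $K$
the group-like generator of $\U_q(\mathfrak{su}(2))$. For
$a_0,a_1,a_2\in\A$ put
\[
  T(z):=\gamma a_0[D,a_1][D,a_2]K^{-2}|D|^{-z}.
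\]
\begin{enumerate}
\item If $\re z>2$, then $T(z)$ is of trace class. The function
$\tr_\Hi T(z)$ extends meromorphically to $\re z>0$, and all its
poles there, including a possible one at $z=2$, are simple.
\item The functional
\[
  \varphi(a_0,a_1,a_2):=\underset{z=2}{\mathrm{Res}}\ \tr_\Hi T(z)
\]
is a $\sigma$-twisted Hochschild cocycle, and its class is the
fundamental Hochschild cohomology class of $\A$.
\end{enumerate}
\end{thm}

We first place the theorem among earlier results. Schm\"udgen and
Wagner \cite{SW} realised the spectral triple inside
$L^2(\mathrm{SU}_q(2))$ and obtained a twisted cyclic cocycle from
a residue with weight $K^2$. Its Hochschild class is zero, by
Hadfield's computation of the twisted homology of $\A$ \cite{Ha}.
Kr\"ahmer \cite{Kring} wrote down a nontrivial cocycle in terms of
the counit $\varepsilon$, and \cite{KW} links it to $D$ by showing
that the residue with weight $K^{-2}$ is a multiple of
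$\varepsilon$. That proof starts from explicit matrix coefficients
of a generator $A\in\A$, approximates $A$ by a diagonal operator,
and reduces inductively to a two-parameter family of $q$-zeta
functions. It also evaluates the residues for the other powers of
$K$, which are not needed for the theorem and are not treated here.
Later, Rennie and Senior \cite{RS} obtained the fundamental class
from a twisted local index formula, using the pseudodifferential
calculus of Neshveyev and Tuset.

We follow \cite{KW} in identifying the residue with the counit, but
we need no approximation to do so. The reason is the identity
\[
  AK^{-2}v=q^{\pm1}\,vA
\]
for spinors $v$ of chirality $\pm$. Right multiplication by $A$ is
a contraction, so a single factor $A$ absorbs the unbounded weight
$K^{-2}$. Since $|D|^{-z}$ is of trace class for all $\re z>0$, no
positive power of $A$ produces a pole. Only the unit of $\A$
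contributes, and its residue comes from a geometric series.

The boundedness of $AK^{-2}$ is not itself new. This element lies in
the subalgebra commuting with $\A$ that Schm\"udgen and Wagner use
in \cite{SW2} to decouple the crossed product of $\A$ and
$\U_q(\mathfrak{su}(2))$, and they note that this subalgebra acts
boundedly in the irreducible integrable representations. Our
contribution is the observation that this one fact, for which we
include a direct proof, settles the analytic part of the theorem.
To see that $\varphi$ is nontrivial, we evaluate it on a cycle made
from a projection. This method is Matassa's \cite{Ma}, with a
precursor in \cite{Wa}. Here it takes a few lines by hand.

Section~\ref{background} states the facts that we quote. They
concern the spectral triple and the definition of the fundamental
class, and none of them is taken from \cite{KW}.
Section~\ref{results} contains the proof.

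\section{Background}\label{background}

\subsection{The algebras}
The material of this subsection is standard; see
\cite[Chapter~4]{KS} and \cite[Section~2]{SW}, whose conventions we
use. The Hopf $*$-algebra $\B=\mathcal{O}(\mathrm{SU}_q(2))$ has
generators $a$, $b$, $c=-q^{-1}b^*$, $d=a^*$ with
\begin{gather*}
  ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
  ad-qbc=da-q^{-1}bc=1.
\end{gather*}
Its subalgebra $\A$ is generated by $A=A^*=-q^{-1}bc$, $B=ac$ and
$B^*=-db$. These three elements are annihilated by $\varepsilon$
and satisfy
\begin{equation}\label{rel}
\begin{aligned}
  BA&=q^2AB, & AB^*&=q^2B^*A,\\
  B^*B&=A-A^2, & BB^*&=q^2A-q^4A^2.
\end{aligned}
\end{equation}
Hence $\A$ is spanned by the monomials $A^mB^j$ and $A^mB^{*j}$
with $m,j\ge0$.

The generators $K^{\pm1},E,F$ of $\U_q(\mathfrak{su}(2))$ obey
$KE=qEK$ and $KF=q^{-1}FK$. As functionals on $\B$, the element $K$
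is a character, and
\begin{equation}\label{leibniz}
  X(xy)=X(x)K(y)+K^{-1}(x)X(y),\qquad X\in\{E,F\}.
\end{equation}
The only nonzero values of $K,E,F$ on $a,b,c,d$ are
\[
  K(a)=q^{-1/2},\quad K(d)=q^{1/2},\quad E(c)=F(b)=1.
\]
We use the two actions $f\rt x=x_{(1)}f(x_{(2)})$ and
$x\lt f=f(x_{(1)})x_{(2)}$ on $\B$. One has
$\varepsilon(x\lt f)=f(x)$ and $\A=\{x\in\B\mid x\lt K=x\}$.
In particular, $K^{\pm1}$ agree with $\varepsilon$ on $\A$.

The Haar state $h$ defines the inner product
$\langle v,w\rangle=h(v^*w)$ on $\B$. It has the modular property
\begin{equation}\label{modular}
  h(xy)=h(\rho(y)x),\qquad \rho(y):=K^{-2}\rt y\lt K^{-2}.
\end{equation}
The automorphism $\rho$ fixes $b$ and $c$, while $\rho(a)=q^2a$ and
$\rho(d)=q^{-2}d$.

\subsection{The spectral triple}
As in \cite{KW}, we rely on the model of the spectral triple given
in \cite[Section~3]{SW}. The space $\Hi=\Hi_+\oplus\Hi_-$ is the
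completion of $V_+\oplus V_-$, where
\[
  V_\pm=\{v\in\B\mid v\lt K=q^{\pm1/2}v\},
\]
and $\gamma=\pm1$ on $\Hi_\pm$. The algebra $\A$ acts boundedly by
left multiplication, and $Kv:=K\rt v$. The Dirac operator is
\[
  Dv=-q^{-1}\,v\lt E\quad(v\in V_+),\qquad
  Dv=-q\,v\lt F\quad(v\in V_-).
\]
Operators on $V_+\oplus V_-$ are identified with their closures.
The space $V_\pm$ has an orthonormal basis $v^l_{k,\pm}$, indexed by
$l=\frac12,\frac32,\ldots$ and $k=-l,-l+1,\ldots,l$, such that
\[
  Kv^l_{k,\pm}=q^kv^l_{k,\pm},\qquad
  |D|v^l_{k,\pm}=[l+\tfrac12]\,v^l_{k,\pm},\qquad
  [n]:=\frac{q^{-n}-q^n}{q^{-1}-q}.
\]

For $x\in\A$, the Leibniz rule shows that $[D,x]$ is left
multiplication by $-q^{-1/2}\,x\lt E$ on $V_+$ and by
$-q^{1/2}\,x\lt F$ on $V_-$. Thus $\gamma a_0[D,a_1][D,a_2]$ acts on
$\Hi_\pm$ as left multiplication by $\pm x_\pm$, where
\begin{equation}\label{xpm}
  x_+=a_0(a_1\lt F)(a_2\lt E),\qquad
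  x_-=a_0(a_1\lt E)(a_2\lt F).
\end{equation}
Both elements lie in $\A$, because $\lt K$ multiplies $a_i\lt E$ by
$q^{-1}$ and $a_i\lt F$ by $q$.

\subsection{The fundamental class}\label{fund}
The automorphism $\sigma$ of $\A$ is given by
\[
  \sigma(A)=A,\qquad\sigma(B)=q^{-2}B,\qquad\sigma(B^*)=q^2B^*.
\]
In degree two, the boundary map of the complex $\A^{\otimes\bullet+1}$
computing $H_\bullet(\A,{}_\sigma\A)$ is
\[
  \partial(a_0\otimes a_1\otimes a_2)
  =a_0a_1\otimes a_2-a_0\otimes a_1a_2+\sigma(a_2)a_0\otimes a_1,
\]
and a functional $\psi$ on $\A^{\otimes3}$ is a cocycle if
\begin{multline}\label{cocycle}
  \psi(a_0a_1,a_2,a_3)-\psi(a_0,a_1a_2,a_3)\\
  +\psi(a_0,a_1,a_2a_3)-\psi(\sigma(a_3)a_0,a_1,a_2)=0.
\end{multline}
Poincar\'e duality identifies $H_2(\A,{}_\sigma\A)$ with the centre
of $\A$, which is $\C$; see \cite{Kdual} and
\cite[Section~6]{Kring}. So a cocycle represents the fundamental
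class if and only if it is nonzero on some $2$-cycle.

\section{Results}\label{results}

\subsection{A geometric series}
Only one zeta function has to be continued.

\begin{lemma}\label{zeta}
For $\re z>2$, the operator $K^{-2}|D|^{-z}$ is of trace class. The
function $\zeta(z):=\tr_{\Hi_\pm}(K^{-2}|D|^{-z})$ does not depend
on the sign and extends meromorphically to $\re z>0$. Its poles
there are simple, and its residue at $z=2$ is
\[
  r:=\frac{q-q^{-1}}{\ln q}\neq0.
\]
\end{lemma}

\begin{proof}
The operator is diagonal. Put $n=l+\frac12$ and $\lambda=q^{-1}-q$.
For fixed $l$ and fixed sign, its eigenvalues add up to
\[
  [2n]\,[n]^{-z}
  =\lambda^{z-1}q^{n(z-2)}\,\frac{1-q^{4n}}{(1-q^{2n})^{z}}
  =\lambda^{z-1}q^{n(z-2)}+O(q^{n\,\re z}),
\]
locally uniformly in $z$. The eigenvalues are positive for real $z$,
and their moduli depend only on $\re z$, so they are absolutely
summable for $\re z>2$. Summing over $n\ge1$, we find that
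$\zeta(z)$ is $\lambda^{z-1}/(q^{2-z}-1)$ plus a function
holomorphic on $\re z>0$.
\end{proof}

\subsection{The generator $A$ absorbs the weight}
The following lemma is the key step.

\begin{lemma}\label{key}
For $v\in V_\pm$ we have $AK^{-2}v=q^{\pm1}vA$ and
$\|vA\|\le\|v\|$. In particular, $AK^{-2}$ is bounded.
\end{lemma}

\begin{proof}
The relation $yA=A\rho(y)$ holds for $y=a,b,c,d$, hence for all
$y\in\B$. On $V_\pm$ we have $\rho(v)=q^{\mp1}K^{-2}v$, which gives
the identity. Next, apply \eqref{modular} with $\rho(A)=A$ and
$\rho(B)=q^2B$, and then use $A^2+B^*B=A$:
\[
  \|vA\|^2+q^2\|vB^*\|^2
  =h(v^*vA^2)+h(v^*vB^*B)
  =\langle v,vA\rangle\le\|v\|\,\|vA\|.
\]
Hence $\|vA\|\le\|v\|$.
\end{proof}

\subsection{The counit as a residue}
We can now read off all singularities in the right half-plane.

\begin{prop}\label{counit}
For every $x\in\A$, the function
\[
  \tr_{\Hi_\pm}(xK^{-2}|D|^{-z})-\varepsilon(x)\zeta(z),
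  \qquad\re z>2,
\]
extends holomorphically to $\re z>0$.
\end{prop}

\begin{proof}
We may assume that $x$ is one of the monomials spanning $\A$. The
case $x=1$ is trivial. For the others $\varepsilon(x)=0$, and the
function is
\[
  \sum_{l,k}\,[l+\tfrac12]^{-z}\,
  \langle v^l_{k,\pm},\,xK^{-2}v^l_{k,\pm}\rangle.
\]
If $x=A^mB^j$ or $x=A^mB^{*j}$ with $j>0$, then $K\rt x$ is
$q^{-j}x$ or $q^jx$. So $x$ changes the eigenvalue of $K$, and every
term is zero. If $x=A^m$ with $m>0$, then
$xK^{-2}=A^{m-1}(AK^{-2})$ is bounded by Lemma~\ref{key}. The series
is then dominated by a multiple of $\sum_{n\ge1}n\,[n]^{-\re z}$.
Since $[n]\ge q^{1-n}$, it converges locally uniformly on $\re z>0$.
\end{proof}

\subsection{A Hochschild cycle}
We specialise the construction of \cite[Section~2.3]{Ma} to
\[
  P=\begin{pmatrix}1-A&B^*\\ B&q^2A\end{pmatrix},\qquad
  Q=2P-1,\qquad w_1=q^2,\quad w_2=1.
\]
The four relations \eqref{rel} say that $P^2=P$, so $PQ=QP=P$.
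By inspection,
\begin{equation}\label{weights}
  w_i\,\sigma(P_{ki})=w_kP_{ki},\qquad w_1P_{11}+w_2P_{22}=q^2.
\end{equation}

\begin{lemma}\label{cycle}
The chain
\[
  \eta:=\sum_{i,j,k}w_i\,Q_{ij}\otimes P_{jk}\otimes P_{ki}
  \;-\;q^2\,1\otimes1\otimes1
\]
satisfies $\partial\eta=0$.
\end{lemma}

\begin{proof}
By \eqref{weights}, the boundary of the sum is
\[
  \sum_{i,j}w_i\,(QP-Q+PQ)_{ij}\otimes P_{ji}
  =\sum_iw_i\,1\otimes P_{ii}=q^2\,1\otimes1.
\]
This cancels against $\partial(1\otimes1\otimes1)=1\otimes1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
On $\Hi_\pm$ we have $T(z)=\pm x_\pm K^{-2}|D|^{-z}$, with
$x_\pm\in\A$ as in \eqref{xpm}. By Lemma~\ref{zeta}, this is of
trace class for $\re z>2$. By Proposition~\ref{counit},
$\tr_\Hi T(z)$ differs from $\varepsilon(x_+-x_-)\zeta(z)$ by a
function holomorphic on $\re z>0$. With Lemma~\ref{zeta}, this proves
(1) and gives
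\[
  \varphi=r\,(\psi_{FE}-\psi_{EF}),\qquad
  \psi_{XY}(a_0,a_1,a_2):=\varepsilon(a_0)X(a_1)Y(a_2).
\]

On $\A$, the rule \eqref{leibniz} reads
$X(xy)=X(x)\varepsilon(y)+\varepsilon(x)X(y)$, and
$\varepsilon\circ\sigma=\varepsilon$. Inserting this into
\eqref{cocycle} for $\psi=\psi_{XY}$ produces six terms that cancel
in pairs. So $\psi_{FE}$, $\psi_{EF}$ and $\varphi$ are cocycles.

It remains to evaluate them on $\eta$. We have
$\varepsilon(Q)=\mathrm{diag}(1,-1)$. By \eqref{leibniz}, the only
nonzero values of $E$ and $F$ on $1$ and on the entries of $P$ are
\[
  E(P_{21})=E(ac)=q^{1/2},\qquad F(P_{12})=-F(db)=-q^{-1/2}.
\]
Each pairing therefore consists of a single term:
\[
  \psi_{FE}(\eta)=w_1F(P_{12})E(P_{21})=-q^2,\qquad
  \psi_{EF}(\eta)=-w_2E(P_{21})F(P_{12})=1.
\]
Thus $\varphi(\eta)=-r(1+q^2)\neq0$. By Lemma~\ref{cycle} and
Section~\ref{fund}, $\varphi$ represents the fundamental class.
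\hfill$\Box$

\medskip
These values also fix the normalisation:
\[
  [\varphi]=\frac{q-q^{-3}}{\ln q}\,[\psi_{FE}].
\]
Up to a scalar, $\psi_{FE}$ is the cocycle of \cite{Kring}. The same
constant appears in \cite{KW}, where $E$ and $F$ are written in the
opposite order. The order does not affect the theorem, since
$[\psi_{FE}]=-q^2[\psi_{EF}]$.

\end{document}
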